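\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{bochi}{Bochi's inequality}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[Bochi's inequality from Cayley--Hamilton]
{Bochi's joint spectral radius inequality\\ from the Cayley--Hamilton theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bochi proved, using geometric invariant theory, that the joint spectral
radius of a bounded set of complex $d\times d$ matrices is controlled, up to
a factor $C(d)$, by the spectral radii of products of length at most $k(d)$.
We give a proof in three short steps, using Cramer's rule, Newton's
identities and the Cayley--Hamilton theorem. It gives $k=d^2$ and
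$C=\sqrt2\,d^3$, improving Breuillard's $k=2d^3$ and $C=2^8d^5$. In two
supplements we prove Bochi's companion norm inequality with a polynomial
constant, and show that the least possible $k$ is $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M(d)$ be the space of complex $d\times d$ matrices. Throughout,
$\Sigma\subset M(d)$ is nonempty and bounded, and $\Sigma^n$ is the set of
products of $n$ elements of $\Sigma$. Write $\|\Sigma\|$ and $\rho(\Sigma)$
for the suprema over $\Sigma$ of the norm and of the spectral radius. The
\emph{joint spectral radius} of Rota and Strang \cite{RS} is
\[
\RR(\Sigma)=\lim_{n\to\infty}\|\Sigma^n\|^{1/n}.
\]
It does not depend on the norm. For a submultiplicative norm the limit is also
the infimum. The main theorem of \cite{Bo}, Theorem B there, is the following.

\begin{bochi}
For every $d\ge1$ there are $C>1$ and $k\in\mathbb N$ such that every bounded
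$\Sigma\subset M(d)$ satisfies
\begin{equation}\label{e:B}
\RR(\Sigma)\le C\max_{1\le j\le k}\rho(\Sigma^j)^{1/j}.
\end{equation}
\end{bochi}

It immediately implies the Berger--Wang formula
$\RR(\Sigma)=\limsup_n\rho(\Sigma^n)^{1/n}$ \cite{BW}.

\subsection*{Previous proofs}
The table lists the proofs known to me and the tools on which they rest.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{>{\raggedright\arraybackslash}p{2.8cm}
                >{\raggedright\arraybackslash}p{6.9cm}ll}
\hline
Source & Tools & $k$ & $C$\\
\hline
Bochi \cite{Bo}
 & Inequality \eqref{e:A} below, algebraic quotients, theorems of
   Luna--Neeman and Procesi
 & $2^d-1$ & not explicit\\
Breuillard \cite{Br1}, \cite[Claim 1]{Br2}
 & Rota--Strang norms, John's ellipsoid, a Hausdorff limit of
   counterexamples, semicontinuity of $\RR$, the Artin--Wedderburn theorem
 & $\ell(d)$ & not explicit\\
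Oreg\'on-Reyes \cite{OR}
 & Exterior powers, the Nullstellensatz, Rota--Strang norms, John's ellipsoid
 & $\prod_i\binom di$ & effective\\
Breuillard \cite{Br2}, after Elsner \cite{El}
 & Reduction to irreducible sets, Burnside's theorem, Barabanov norms, a
   packing bound, an eigenvalue perturbation lemma
 & $3^d8^{d^2}$ & $2$\\
Breuillard \cite[Theorem 5]{Br2}
 & The same, with a Siegel-type lemma and Newton's identities
 & $2d^3$ & $2^8d^5$\\
\hline
This paper
 & Cramer's rule, Newton's identities, Cayley--Hamilton
 & $d^2$ & $\sqrt2\,d^3$\\
\hline
\end{tabular}
\end{center}

Here $\ell(d)\le d^2$ is the word length needed to span the algebra generated
by an arbitrary subset of $M(d)$. Shitov \cite{Sh} proved that
$\ell(d)=O(d\log d)$; see \cite{Sp} for a refinement. The second proof is the
shortest of the earlier ones, once its tools are granted. The fifth is the
only earlier one with polynomial bounds on both constants.

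\subsection*{What is new}
The main contribution is the proof, in Section~\ref{s:main}, of the following
explicit form of Bochi's inequality. Put
\[
\tau(\Sigma)=\max_{1\le j\le d^2}\ \sup_{P\in\Sigma^j}|\tr P|^{1/j}.
\]

\begin{theorem}\label{t:main}
Every bounded $\Sigma\subset M(d)$ satisfies
\[
\RR(\Sigma)\le\sqrt2\,d^2\,\tau(\Sigma)
\le\sqrt2\,d^3\max_{1\le j\le d^2}\rho(\Sigma^j)^{1/j}.
\]
\end{theorem}

The idea is to replace $\Sigma$ by a single linear operator $T$ on a space of
dimension $d^2$. Each power $T^n$ yields two sums of squares, one recording
the norms of products of length $n$ and the other their traces. The
Cayley--Hamilton theorem for $T$ then bounds the first in terms of the second.

Every earlier proof in the table needs a norm adapted to $\Sigma$, as well as
a theorem on the structure of matrix algebras or from algebraic geometry. This
proof needs neither. It is a direct computation, with no distinction between
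reducible and irreducible sets and no limit of counterexamples. It uses nothing
about $\RR$ beyond the definition. Bochi \cite[\S4]{Bo} asked whether his
Cayley--Hamilton methods could be improved to give an elementary proof of
\eqref{e:B}, and this is a proof of that kind.

The separate ingredients are known. Bases of maximal volume go back to
Auerbach. In \cite{EW,CS} they are chosen in the unit ball of an adapted norm,
whereas we choose one in $\Sigma$ itself. For finite sets, $T$ is the lifting
that Blondel and Nesterov \cite{BN} use to approximate $\RR$. Bounding a
characteristic polynomial by Newton's identities is classical, and is also a
step in \cite{Br2}, for a different matrix. To my knowledge, the resulting
proof and the bounds of Theorem~\ref{t:main} are new.

We add two supplements, neither of which is needed for Theorem~\ref{t:main}.
The first concerns Bochi's other inequality \cite[Theorem A]{Bo}: for every
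norm on $\C^d$, the induced operator norm satisfies
\begin{equation}\label{e:A}
\|\Sigma^d\|\le C_1(d)\,\RR(\Sigma)\,\|\Sigma\|^{d-1}.
\end{equation}
His argument gives a constant of size $d^{3d/2}$; see \cite{Ko,Br2}.
Breuillard \cite[Theorem 6]{Br2} obtained the constant $2^7d^4$, at the cost
of replacing the length $d$ by $2d^2$. That cost is unnecessary.

\begin{theorem}\label{t:A}
Inequality \eqref{e:A} holds with $C_1(d)=2d^{7/2}$.
\end{theorem}

The second supplement answers the Question in \cite[\S4]{Bo}, which asks for
the least $k$ in \eqref{e:B}. Here the only new point is that a theorem of
Ufnarovskii \cite{Uf} can be used in Breuillard's compactness argument.

\begin{theorem}\label{t:d}
The least $k$ for which \eqref{e:B} holds with some constant $C=C(d)$ is
$k=d$.
\end{theorem}

\section{Proof of Bochi's inequality}\label{s:main}

Let $\|A\|_F=(\tr AA^*)^{1/2}$ be the Frobenius norm. Given matrices
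$A_1,\dots,A_m$ and a word $w=i_1\cdots i_n$ of length $|w|=n$ in the letters
$1,\dots,m$, write $A_w=A_{i_1}\cdots A_{i_n}$. The empty word gives $I$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The second inequality follows from $|\tr P|\le d\rho(P)$. For the first, we
may assume that $\Sigma\ne\{0\}$ and, by taking the closure, that $\Sigma$ is
compact. Let $m\le d^2$ be the dimension of its linear span. Fix
$t>\tau(\Sigma)$ and put $s=mt^2$.

\smallskip
\emph{Step 1: a basis.}
Identify the span of $\Sigma$ with $\C^m$, and choose
$A_1,\dots,A_m\in\Sigma$ maximizing $|\det(A_1,\dots,A_m)|$. They form a
basis of the span. If $B=\sum c_iA_i\in\Sigma$, then replacing $A_i$ by $B$
multiplies the determinant by $c_i$, so $|c_i|\le1$. Hence every element of
$\Sigma^n$ is a linear combination of the $m^n$ products $A_w$, $|w|=n$, with
coefficients of modulus at most $1$. By the triangle and Cauchy--Schwarz
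inequalities,
\begin{equation}\label{e:u}
\|\Sigma^n\|_F^2\le m^nu_n,\qquad\text{where}\quad
u_n=\sum_{|w|=n}\|A_w\|_F^2 .
\end{equation}

\emph{Step 2: one operator.}
Define $T\colon M(d)\to M(d)$ by $T(X)=\sum_iA_iXA_i^*$, so that
$T^n(X)=\sum_{|w|=n}A_wXA_w^*$. Write $\Tr$ for the trace of an operator on
$M(d)$. The operator $X\mapsto AXA^*$ has matrix $A\otimes\bar A$, and so has
trace $|\tr A|^2$. Therefore
\[
\tr\big(T^n(I)\big)=u_n\quad(n\ge0),\qquad\quad
\Tr(T^j)=\sum_{|w|=j}|\tr A_w|^2\le s^j\quad(1\le j\le d^2).
\]

\emph{Step 3: Cayley--Hamilton.}
Let $\sum_{j=0}^{d^2}a_jz^{d^2-j}$, with $a_0=1$, be the characteristic
polynomial of $T$. Newton's identities
$ja_j=-\sum_{i=1}^ja_{j-i}\Tr(T^i)$ give $|a_j|\le s^j$ by induction. By the
Cayley--Hamilton theorem, $T^n=-\sum_{j=1}^{d^2}a_jT^{n-j}$ for $n\ge d^2$.
Evaluating at $I$ and taking the trace gives
\[
u_n\le\sum_{j=1}^{d^2}s^ju_{n-j}\qquad(n\ge d^2).
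\]
Choose $K$ such that $u_n\le K(2s)^n$ for $0\le n<d^2$. Since
$\sum_{j\ge1}2^{-j}=1$, the same bound holds for all $n$ by induction. Now
\eqref{e:u} gives $\RR(\Sigma)^2\le2ms=2m^2t^2\le2d^4t^2$. Let
$t\downarrow\tau(\Sigma)$.
\end{proof}

This completes the proof of Bochi's inequality for arbitrary bounded sets.
Applying Theorem~\ref{t:main} to $\Sigma^n$ and using
$\RR(\Sigma^n)=\RR(\Sigma)^n$, as in \cite{Bo}, we obtain the following.

\begin{corollary}
For every $n\ge1$,
\[
\RR(\Sigma)\le(\sqrt2\,d^3)^{1/n}
\max_{1\le j\le d^2}\rho(\Sigma^{jn})^{1/(jn)}.
\]
\end{corollary}

Letting $n\to\infty$ gives the nontrivial half of the Berger--Wang formula.
Taking $n=\lceil\frac12+3\log_2d\rceil$ shows that \eqref{e:B} holds with
$C=2$ and $k=d^2\lceil\frac12+3\log_2d\rceil$. For $C=2$, Breuillard
\cite{Br2} had $k=2d^3\lceil8+5\log_2d\rceil$ and asked how sharp the order
$d^{3+o(1)}$ is. We see that it can be lowered to $d^{2+o(1)}$.

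\section{First supplement: the norm inequality}

Both supplements use the following standard lemma. A \emph{Hermitian norm} is
a norm that comes from an inner product.

\begin{lemma}\label{l:norms}
\textup{(a)} For every norm $\|\cdot\|$ on $\C^d$ there is a Hermitian norm
$h$ with $h(v)\le\|v\|\le d\,h(v)$ for all $v$.

\textup{(b)} For every $r>\RR(\Sigma)$ there is a Hermitian norm $g$ with
$g(Av)\le dr\,g(v)$ for all $A\in\Sigma$ and all $v$.
\end{lemma}

\begin{proof}
(a) Choose $b_1,\dots,b_d$ in the closed unit ball maximizing
$|\det(b_1,\dots,b_d)|$. As in Step~1, vectors in the ball have coordinates of
modulus at most $1$. So every $v=\sum c_ib_i$ satisfies
$\max|c_i|\le\|v\|\le\sum|c_i|$. Take $h(v)=(\frac1d\sum|c_i|^2)^{1/2}$.

(b) Following \cite{RS}, fix any norm and put
$N(v)=\sup_{n\ge0}\sup_{P\in\Sigma^n}r^{-n}\|Pv\|$, where $\Sigma^0=\{I\}$.
This is finite because $r>\RR(\Sigma)$. It is a norm, and $N(Av)\le rN(v)$ for
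$A\in\Sigma$. Apply (a) to $N$.
\end{proof}

Like Bochi, we diagonalize one Hermitian norm with respect to another. Instead
of expanding a product entry by entry, we remove a small triangular part from
each factor. A related splitting is used in \cite[\S2]{CS} to bound long
products.

\begin{proof}[Proof of Theorem~\ref{t:A}]
We may assume that $\Sigma\neq\{0\}$ and, by scaling, that $\|\Sigma\|=1$. Fix
$r>\RR(\Sigma)$ and take $h$ and $g$ from Lemma~\ref{l:norms}. By the spectral
theorem there is a basis $e_1,\dots,e_d$ that is orthonormal for $h$ and
orthogonal for $g$. Order it so that $g(e_1)\le\dots\le g(e_d)$. If
$B\in\Sigma$ has entries $b_{ij}$ in this basis, then for each $j$,
\[
g(e_j)^2\sum_{i\ge j}|b_{ij}|^2\le g(Be_j)^2\le d^2r^2g(e_j)^2 .
\]
So the lower triangular part $E$ of $B$, diagonal included, has Frobenius norm
at most $d^{3/2}r$ in this basis. By Lemma~\ref{l:norms}(a),
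$\|E\|\le\delta:=d^{5/2}r$.

Let $B_1,\dots,B_d\in\Sigma$ have lower triangular parts $E_1,\dots,E_d$. Each
$B_i-E_i$ is strictly upper triangular, so $(B_1-E_1)\cdots(B_d-E_d)=0$.
Expanding this product gives
\[
\|B_1\cdots B_d\|\le(1+\delta)^d-1 .
\]
If $d\delta\le1$, the right side is at most $e^{d\delta}-1\le2d\delta$. If
$d\delta>1$, then $\|B_1\cdots B_d\|\le1\le2d\delta$. In both cases
$\|\Sigma^d\|\le2d^{7/2}r$. Let $r\downarrow\RR(\Sigma)$.
\end{proof}

\section{Second supplement: the optimal length}

The next lemma was conjectured by Shestakov and proved by Ufnarovskii
\cite{Uf}. For completeness we give a proof by his lexicographic method, in
its infinite-word form (compare \cite{BBL}).

\begin{lemma}[Ufnarovskii]\label{l:uf}
Let $A_1,\dots,A_m\in M(d)$. If $A_w$ is nilpotent whenever $1\le|w|\le d$,
then $A_w=0$ for all sufficiently long words $w$.
\end{lemma}

\begin{proof}
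Call a row vector $x$ \emph{live} if $xA_w\ne0$ for arbitrarily long words
$w$. If $x$ is live, then so is some $xA_i$. Suppose the conclusion fails.
Then some standard basis vector $x_0$ is live. For $n\ge1$, put
$x_n=x_{n-1}A_{i_n}$, where $i_n$ is the least letter that makes this vector
live.

The infinite words $W_p=i_{p+1}i_{p+2}\cdots$, for $0\le p\le d$, are
distinct. Indeed, if $W_p=W_q$ with $p<q$, then $W_p=www\cdots$ with
$|w|=q-p\le d$. Then $x_pA_w^d=x_{p+d|w|}\ne0$, although $A_w$ is nilpotent.

Take a nontrivial linear relation $\sum_{p=0}^dc_px_p=0$. Among the indices
with nonzero coefficient, let $q$ be the one for which $W_q$ is
lexicographically least. Put $Q_n=A_{i_{q+1}}\cdots A_{i_{q+n}}$. Suppose that
$p\ne q$ and $c_p\neq0$, and let $l$ be the first position at which $W_p$ and
$W_q$ differ. Then $i_{q+l}<i_{p+l}$, so $x_pQ_l=x_{p+l-1}A_{i_{q+l}}$ is not
live. Hence $x_pQ_n=0$ for all large $n$. Multiplying the relation on the
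right by $Q_n$, for $n$ large, leaves $c_qx_{q+n}=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:d}]
Suppose that no constant works for $k=d$. Rescaling and taking closures, we
get compact sets $\Sigma_\nu\subset M(d)$ with $\RR(\Sigma_\nu)=1$ and
$\rho(\Sigma_\nu^j)\to0$ as $\nu\to\infty$, for $1\le j\le d$. By
Lemma~\ref{l:norms}(b) with $r=2$, we may conjugate each $\Sigma_\nu$ so that
its elements have Euclidean operator norm at most $2d$.

Choose $A^{(\nu)}_1,\dots,A^{(\nu)}_m\in\Sigma_\nu$ as in Step~1. Along a
subsequence, $m$ is constant and each $A_i^{(\nu)}$ converges to a matrix
$A_i$. By continuity of the spectral radius, $A_w$ is nilpotent for
$1\le|w|\le d$. On the other hand, \eqref{e:u} gives, for every $n$,
\[
1=\RR(\Sigma_\nu)^{2n}\le\|\Sigma_\nu^n\|_F^2
\le m^n\sum_{|w|=n}\|A_w^{(\nu)}\|_F^2 .
\]
Letting $\nu\to\infty$, we find a nonzero $A_w$ of every length. This
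contradicts Lemma~\ref{l:uf}.

The lower bound $k\ge d$ is noted in \cite{Br2}. For $d\ge2$, take the set of
matrix units $\Sigma=\{E_{12},E_{23},\dots,E_{d-1,d},E_{d1}\}$. A product of
length $1\le j<d$ is zero or an off-diagonal matrix unit, so
$\rho(\Sigma^j)=0$. But $E_{11}\in\Sigma^d$, so $\RR(\Sigma)\ge1$.
\end{proof}

Unlike the proof of Theorem~\ref{t:main}, this argument gives no explicit
constant. I do not know whether $C$ can be taken polynomial in $d$ when $k=d$.

\begin{thebibliography}{99}

\bibitem{BBL} A.~Ya. Belov, V.~V. Borisenko and V.~N. Latyshev,
\emph{Monomial algebras}, J. Math. Sci. \textbf{87} (1997), 3463--3575.

\bibitem{BW} M.~A. Berger and Y. Wang,
\emph{Bounded semigroups of matrices},
Linear Algebra Appl. \textbf{166} (1992), 21--27.

\bibitem{BN} V.~D. Blondel and Yu. Nesterov,
\emph{Computationally efficient approximations of the joint spectral radius},
SIAM J. Matrix Anal. Appl. \textbf{27} (2005), 256--272.

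\bibitem{Bo} J. Bochi,
\emph{Inequalities for numerical invariants of sets of matrices},
Linear Algebra Appl. \textbf{368} (2003), 71--81; arXiv:math/0206128.

\bibitem{Br1} E. Breuillard,
\emph{A height gap theorem for finite subsets of
$GL_d(\overline{\mathbb Q})$ and nonamenable subgroups},
Ann. of Math. \textbf{174} (2011), 1057--1110.

\bibitem{Br2} E. Breuillard,
\emph{On the joint spectral radius}, arXiv:2103.09089 (2021).
Constants and numbering are quoted from the arXiv version.

\bibitem{CS} M.~J. Colbrook and G. Stepaniants,
\emph{Numerical linear algebra, explained: twenty problem resolutions},
arXiv:2611.40370 (2026).

\bibitem{El} L. Elsner,
\emph{The generalized spectral-radius theorem: an analytic-geometric proof},
Linear Algebra Appl. \textbf{220} (1995), 151--159.

\bibitem{EW} J. Epperlein and F. Wirth,
\emph{The joint spectral radius of principal submatrices},
manuscript, University of Passau.

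\bibitem{Ko} V. Kozyakin,
\emph{On accuracy of approximation of the spectral radius by the Gelfand
formula}, arXiv:0810.2856 (2008).

\bibitem{OR} E. Oreg\'on-Reyes,
\emph{A new inequality about matrix products and a Berger--Wang formula},
arXiv:1710.00639 (2017).

\bibitem{RS} G.-C. Rota and G. Strang,
\emph{A note on the joint spectral radius},
Indag. Math. \textbf{22} (1960), 379--381.

\bibitem{Sh} Ya. Shitov,
\emph{An improved bound for the lengths of matrix algebras},
Algebra Number Theory \textbf{13} (2019), 1501--1507.

\bibitem{Sp} F.~I. Sprung,
\emph{A log-log saving for matrix-algebra length and terseness},
arXiv:2607.16679 (2026).

\bibitem{Uf} V.~A. Ufnarovskii,
\emph{An independence theorem and its consequences},
Math. USSR-Sb. \textbf{56} (1987), 121--129.

\end{thebibliography}

\end{document}
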